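# Adaptive predictive control with hard constraints under arbitrarily large uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that adaptive control of nonlinear systems can respect hard state and input constraints under arbitrarily large parametric uncertainty, and we determine what this costs. Disturbances are bounded and otherwise arbitrary. For incrementally stable systems, let $r$ be the constraint tightening that tube-based model predictive control (MPC) uses when the parameters are known. Suppose that each model can be taken gradually to the target with tightening $\kappa r$, where $\kappa>3$. Then a certainty-equivalent predictive controller never violates a constraint, reaches the target, and has a cumulative tracking error that is linear in the disturbance energy. The factor $3$ is sharp: for every $\kappa<3$ there is a system on which no safe controller can be sure of approaching the target. With $p$ parameters, the worst-case learning time is exponential in $p/\kappa^2$, up to a factor $\ln\kappa$ in the exponent, and logarithmic in the size of the parameter set. For unstable systems, stabilizability of each model can replace stability. The required margin is still proportional to the disturbance bound, with a factor that must grow with the uncertainty. No common Lyapunov function or persistency of excitation is needed.

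## 1 Introduction

Adaptive control is used when a model is too uncertain for a robust design, and MPC is used when constraints must not be violated. Existing combinations of the two usually give up one of these strengths. This paper asks whether that is necessary. More precisely, how much room inside the constraints, and how much time, does a controller need because it does not know the parameters?

*Adaptive MPC:* Robust adaptive MPC enforces hard constraints by propagating a set of unfalsified models. Stable impulse-response models are treated in [2]. State-space designs typically need a feedback and terminal ingredients that work for the whole prior parameter set [3,4], although the common gain has recently been relaxed for linear systems [5]. In the examples of [1], the designs of [3] and [4] become infeasible at 20% and 6% uncertainty. Köhler [1] instead combines certainty-equivalent MPC with least-mean-square (LMS) adaptation. This admits arbitrarily large uncertainty for stable systems and bounds the tracking error linearly in the disturbance energy. However, the state constraints are soft, and for unstable systems the uncertainty must be small. Consistent model chasing [6] admits large uncertainty and bounds the number of violations.

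*Safe exploration:* Safe Bayesian optimization grows a certified set by sampling near its boundary [7]. Learning reference governors do this for stable, disturbance-free plants [8]. The closest work for uncertain nonlinear dynamics is [9]. It explores a connected set of safe policies, with high probability, given sub-Gaussian noise and a known safe set to return to. Information-theoretic obstructions to safe adaptation are studied in [10]. To our knowledge, neither the smallest margin that permits safe learning nor its effect on the learning time has been identified.

*Learning with bounded noise:* Two models that fit data up to $\bar w$ can differ by $2\bar w$ even at the measured points [11]. Elsewhere, a linear fit with $p$ parameters can amplify the error by $\sqrt p$, and avoiding this can take exponentially many samples [12,13]. Our lower bound on the learning time uses the nearly orthogonal vectors of those works. Our upper bound is of the eluder type [14]. It combines the bounding-ellipsoid recursion of [15] with the tensor-power argument of [16].

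*Contribution:* We use the certainty-equivalent planning and LMS adaptation of [1], and we check each plan against a set of models before executing it. A rejected plan is turned into a safe experiment at the boundary of the certified set, in the spirit of [7,9]. We prove the following.

1. For stable systems, any margin factor $\kappa>3$ gives zero constraint violation together with a tracking bound of the type in [1]. This holds for parameter sets of any size and disturbances of any size (Theorem 2).
2. No causal controller can guarantee this for $\kappa<3$ (Theorem 4).
3. The learning time is at most $\kappa^{O(1+p/\kappa^2)}\ln S$ plan lengths for $\kappa\ge4$, where $S$ is the ratio of uncertainty to noise. In the worst case, order $e^{\Omega(p/\kappa^2)}\ln S/\ln\kappa$ steps are necessary, even when one permitted violation would remove the delay entirely (Theorems 2 and 5).
4. For unstable systems, the same guarantees hold with a larger margin factor, again for any compact convex parameter set (Theorem 3).

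*Notation:* Norms are Euclidean or induced. The projection onto a compact convex set $A$ is $\Pi_A$. A maximum of norms over an empty set is zero. We write $\operatorname{clip}(t)=\min\{1,\max\{0,t\}\}$. A *$\delta$-chain* is a finite sequence whose consecutive points are at most $\delta$ apart.

## 2 Problem setup and proposed approach

### 2.1 Problem setup

Consider
$$x_{k+1}=f(x_k,u_k,\theta)+w_k,\qquad y_k=h(x_k,u_k),\tag{1}$$
with measured state $x_k\in\mathbb R^{n_x}$, input $u_k\in\mathbb R^{n_u}$, and an unknown constant parameter $\theta\in\Theta\subset\mathbb R^p$. The disturbance satisfies $\|w_k\|\le\bar w$ for a known $\bar w>0$. Parameter drift and measurement noise are treated in Section 7.1.

Write $z=(x,u)$ and let $\mathbb Z=\mathbb X\times\mathbb U$ be the constraint set. The output should track a target $y_{\rm d}$. A *controller* is any deterministic causal map from measured states to inputs.

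> **Objective 1 (Safety).** Ensure $z_k\in\mathbb Z$ for all $k\ge0$, all $\theta\in\Theta$ and all disturbances.

> **Objective 2 (Tracking).** With constants $\tau,C_0,C_1,C_2$ independent of $\theta$ and of the disturbance sequence, ensure
> $$\|y_k-y_{\rm d}\|\le C_0\bar w\quad\text{at all but at most }\tau\text{ times }k,\tag{2}$$
> $$\sum_{k<K}\|y_k-y_{\rm d}\|^2\le C_1\sum_{k<K}\|w_k\|^2+C_2\quad\text{for all }K.\tag{3}$$

We call a controller *safe* if it achieves Objective 1, and we call $\tau$ the *learning time*. Inequality (3) gives $y_k\to y_{\rm d}$ whenever the disturbance has finite energy.

### 2.2 Proposed approach & Outline

Both of our controllers follow the current parameter estimate until something goes wrong. They then return to a home point and store one informative sample. Section 3 shows that this can happen only a bounded number of times. Sections 4 and 5 treat stable and unstable systems, Section 6 gives the lower bounds, and Section 7 discusses scope and limitations. The proofs are in the appendix.

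### 2.3 Technical assumptions

**Assumption 1 (Regularity).** The sets $\mathbb X,\mathbb U$ are compact, and $\Theta$ is compact and convex. The map $f$ is continuous. On $\mathbb Z$, each $f(\cdot,\vartheta)$ with $\vartheta\in\Theta$ is $L$-Lipschitz, and $h$ is $L_h$-Lipschitz.

**Assumption 2 (Linear parametrization).** We have $f(z,\vartheta)=f_0(z)+\Phi(z)\vartheta$, with $\|\Phi(z)\|\le L_\Phi$ on $\mathbb Z$.

**Assumption 3 (Target).** There is an $L_\star$-Lipschitz map $z^\star=(x^\star,u^\star):\Theta\to\mathbb Z$ with $f(z^\star(\vartheta),\vartheta)=x^\star(\vartheta)$ and $h(z^\star(\vartheta))=y_{\rm d}$.

All these constants are taken positive. The set $\mathbb X$ need not be convex, so obstacles are allowed. Corollary 1 dispenses with Assumption 3. We set
$$\Delta=\operatorname{diam}\Theta,\qquad S=L_\Phi\Delta/\bar w .$$

## 3 Parameter adaptation

The residual of a model $\vartheta$ on sample $k$ is
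$$e_k(\vartheta)=x_{k+1}-f(z_k,\vartheta)=w_k+\Phi(z_k)(\theta-\vartheta).\tag{4}$$
The controller keeps a set $\hat\Theta$, initially $\Theta$, and an estimate $\hat\theta\in\hat\Theta$.

Fix $\lambda>1$. Sample $k$ is *informative* if $z_k\in\mathbb Z$ and $\|e_k(\vartheta)\|\ge\lambda\bar w$ for some $\vartheta$ in the current set $\hat\Theta$. To *store* it means to set
$$\hat\Theta\leftarrow\{\vartheta\in\hat\Theta:\|e_k(\vartheta)\|\le\bar w\},\qquad\hat\theta\leftarrow\Pi_{\hat\Theta}(\hat\theta).\tag{5}$$
Only informative samples are ever stored. The set $\hat\Theta$ stays compact and convex and contains $\theta$.

**Theorem 1.** *Let Assumptions 1–2 hold. Let $q\ge1$ be an integer such that $D=\binom{p+q}{q}$ satisfies $\lambda^{2q}\ge e^2D$. Then the number of stored samples is at most*
$$n:=qD\ln(2+2S^2).\tag{6}$$
*Such a $q$ exists for every $\lambda>1$. If $\lambda\ge e\sqrt{p+1}$, one can take $q=1$. If $\lambda\ge5/4$, one can choose $q$ with $qD\le(2\lambda)^{2+cp/\lambda^2}$, where $c$ is a universal constant.*

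Ellipsoid arguments in $\mathbb R^p$ need $\lambda$ of order $\sqrt p$. Theorem 1 covers every $\lambda>1$, which is what a sharp margin requires.

Between storage events, the estimate follows the LMS rule
$$\hat\theta\leftarrow\Pi_{\hat\Theta}\big(\hat\theta+\alpha\Phi(z_k)^\top e_k(\hat\theta)\big).\tag{7}$$
Its properties are standard, see [1,3].

**Lemma 1.** *Let $0<\alpha L_\Phi^2\le\frac12$, and apply (7) to samples with $z_k\in\mathbb Z$. Each update moves $\hat\theta$ by at most $\alpha L_\Phi\|e_k(\hat\theta)\|$. For any finite sequence of updates, interleaved with (5),*
$$\sum\|e_k(\hat\theta)\|^2\le2\Delta^2/\alpha+2\sum\|w_k\|^2,$$
*where both sums run over the samples used in (7).*

## 4 Adaptive tracking for stable systems

### 4.1 Open-loop stable systems

**Assumption 4 (Incremental stability).** There are $C\ge1$, $\rho\in(0,1)$ and $\gamma>0$ with the following property. For all $\vartheta\in\Theta$ and inputs $u_k\in\mathbb U$, any solutions of $\xi_{k+1}=f(\xi_k,u_k,\vartheta)+d_k$ and $\zeta_{k+1}=f(\zeta_k,u_k,\vartheta)$ satisfy
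$$\|\xi_k-\zeta_k\|\le C\rho^k\|\xi_0-\zeta_0\|+\gamma\max_{j<k}\|d_j\|.\tag{8}$$

No common Lyapunov function is assumed. Each constant input $u$ has a unique equilibrium $s(u,\vartheta)$, which is continuous in $(u,\vartheta)$ (Appendix B). A tube controller that knows $\theta$ and uses (8) tightens the state constraints by
$$r=\gamma\bar w .$$
This is our unit of margin. The *margin* of a state is $\mu(x)=\operatorname{dist}(x,\mathbb R^{n_x}\setminus\mathbb X)$.

### 4.2 Certainty-equivalent planning

Fix a home input $u_{\rm h}\in\mathbb U$ and horizons $N\ge0$, $M\ge1$. A *plan* is a triple
$$a=(a^{\rm in},u_{\rm s},a^{\rm out})\in\mathbb U^N\times\mathbb U\times\mathbb U^N .$$
It defines an input sequence of length $T=2(N+M)$: first $a^{\rm in}$, then $u_{\rm s}$ for $M$ steps, then $a^{\rm out}$, then $u_{\rm h}$ for $M$ steps. We extend this sequence by $u_{\rm h}$ to negative times. The steady input and the constant tail are as in MPC for tracking [1,17]. The return leg is added for safety.

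Let $\zeta_j(a,\vartheta)$ be the undisturbed response of model $\vartheta$, with $\zeta_j=s(u_{\rm h},\vartheta)$ for $j\le0$. The margin of the plan is the continuous function
$$m(a,\vartheta)=\min_{0\le j\le T}\mu(\zeta_j(a,\vartheta)).\tag{9}$$
The *home plan* has all entries equal to $u_{\rm h}$. A plan is *$\kappa$-admissible for $\vartheta$* if a continuous path of plans with $m(\cdot,\vartheta)\ge\kappa r$ joins it to the home plan. The controller solves
$$\min_a\ \mathcal J(a,\hat\theta)\quad\text{s.t.}\quad a\text{ is }\kappa\text{-admissible for }\hat\theta,\quad u_{\rm s}=u^\star(\hat\theta).\tag{10}$$
The cost $\mathcal J$ is arbitrary, and any feasible point suffices for the analysis.

**Assumption 5 (Margin $\kappa$).**
(a) For each $\vartheta\in\Theta$, some plan with $u_{\rm s}=u^\star(\vartheta)$ is $\kappa$-admissible for $\vartheta$.
(b) Applying $u_{\rm h}$ from $x_0$ gives $x_0,\dots,x_M\in\mathbb X$.

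Part (a) concerns one model at a time. Apart from the home plan, no plan has to work for two models. It can be checked on equilibria.

**Proposition 1.** *Let Assumptions 1 and 4 hold. Let $\pi:[0,1]\to\mathbb U$ be $\Lambda$-Lipschitz with $\pi(0)=u_{\rm h}$ and $\mu(s(\pi(t),\vartheta))\ge\kappa r+\varepsilon$ for all $t$, where $\varepsilon>0$. If $N\ge\max\{1,\gamma^2L\Lambda/\varepsilon\}$, then for every $M$ some plan with $u_{\rm s}=\pi(1)$ is $\kappa$-admissible for $\vartheta$.*

### 4.3 Certification and experiments

Given $\kappa>3$, choose the design constants so that
$$\begin{gathered}\lambda=\frac{\kappa+1}{4},\qquad\eta=\frac{(\kappa-3)r}{6},\qquad\nu=\frac{\eta}{2\gamma L},\\ C\rho^M\le\min\Big\{\frac12,\frac{\eta}{2\operatorname{diam}\mathbb X}\Big\},\qquad\alpha=\min\Big\{\frac1{2L_\Phi^2},\frac{\nu}{\lambda\bar wL_\star L_\Phi}\Big\}.\end{gathered}\tag{11}$$
A plan is *certified* if $m(a,\vartheta)\ge r+\eta$ for all $\vartheta\in\hat\Theta$. The next two lemmas use Assumptions 1 and 4 and the constants (11). The first shows that safety depends only on the last $M$ inputs.

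**Lemma 2.** *Let $\zeta_0,\dots,\zeta_M$ be an undisturbed solution of model $\vartheta$ with $\zeta_0\in\mathbb X$ and inputs $\bar u_j\in\mathbb U$. Suppose $z_{k+j}\in\mathbb Z$ and $\|u_{k+j}-\bar u_j\|\le\nu$ for $0\le j<M$. Then*
$$\|x_{k+M}-\zeta_M\|\le\eta+\gamma\max_{0\le j<M}\|e_{k+j}(\vartheta)\|.\tag{12}$$
*In particular, $x_{k+M}\in\mathbb X$ if the $\bar u_j$ are consecutive inputs of a certified plan.*

The second lemma is the key step. It shows that every rejection of a plan can be converted into information.

**Lemma 3.** *Suppose the home plan is certified, and $a$ is $\kappa$-admissible for some $\hat\theta\in\hat\Theta$ but is not certified. Then its path contains a plan $b$ with*
$$\min_{\vartheta\in\hat\Theta}m(b,\vartheta)=r+\eta .$$
*If $b$ is executed after $M$ steps of $u_{\rm h}$ spent in $\mathbb X$, the state stays in $\mathbb X$. Moreover, for every disturbance, one of these $M+T$ samples is informative.*

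The reason is that two models in $\hat\Theta$ predict states about $(\kappa-1)r$ apart under $b$. The measured trajectory must miss one prediction by about $(\kappa-1)r/2$. This exceeds what the disturbance can explain exactly when $\kappa>3$.

### 4.4 Online adaptation

To *return home* means to apply $a^{\rm out}$ and then $u_{\rm h}$ for $M$ steps.

**Algorithm 1.** Apply $u_{\rm h}$ for $M$ steps. Then repeat the following round.

1. Obtain $a$ from (10). If $a$ is not certified, go to Step 4. Otherwise apply $a^{\rm in}$.
2. Apply $u_{\rm s}$ for $M$ steps, and let $k$ be the sample of this block with the largest $\|e_k(\hat\theta)\|$. If this value is at least $\lambda\bar w$, return home, store $k$ and end the round. Otherwise apply (7) with sample $k$.
3. Obtain $a^+$ from (10). If it is certified, set $a\leftarrow a^+$ and go to Step 2. Otherwise return home and set $a\leftarrow a^+$.
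4. Execute the plan $b$ of Lemma 3, store an informative sample and end the round.

**Theorem 2.** *Let Assumptions 1–5 hold with $\kappa>3$, and choose the constants by (11). Then Algorithm 1 achieves Objectives 1 and 2 with*
$$C_0=L_h\kappa\gamma,\qquad\tau=2T(n+1),$$
*where $n$ is given by (6). The ratio $C_1/M$ is bounded in terms of $C,\gamma,L_h,L_\Phi,L_\star$ alone. With a universal constant $c'$, one can take*
$$n\le\kappa^{2+c'p/\kappa^2}\ln(2+2S^2)\ \text{ if }\kappa\ge4,\qquad n\le(p+1)\ln(2+2S^2)\ \text{ if }\kappa\ge4e\sqrt{p+1}.\tag{13}$$

The threshold $3$ depends neither on $\Theta$, nor on $p$, nor on the horizon. The size of $\Theta$ enters $\tau$ only through $\ln S$.

The same mechanism handles unreachable targets and economic costs. Let $\ell$ be $L_\ell$-Lipschitz on $\mathbb Z$. Let $\ell_\kappa(\vartheta)$ be the infimum of $\ell(s(u_{\rm s},\vartheta),u_{\rm s})$ over the plans that are $\kappa$-admissible for $\vartheta$.

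**Corollary 1.** *Let Assumptions 1, 2, 4 and 5(b) hold with $\kappa>3$, and let $\mu(s(u_{\rm h},\vartheta))\ge\kappa r$ on $\Theta$. Modify Algorithm 1 as follows. At the start of each round, pick $\hat\theta\in\hat\Theta$ and a plan that is $\kappa$-admissible for it, with value within $\varepsilon>0$ of $\inf_{\hat\Theta}\ell_\kappa$. Keep both fixed during the round. Then Objective 1 holds, and*
$$\ell(z_k)\le\ell_\kappa(\theta)+\varepsilon+L_\ell\kappa r$$
*at all but at most $2T(n+1)$ times.*

## 5 Adaptive tracking for unstable systems

We now drop Assumptions 4–5. The symbols $C,\rho,\gamma,M,\lambda,\alpha$ are defined afresh.

### 5.1 Stabilizing feedback

**Assumption 6 (Stabilizability).** The maps $f_0$ and $\Phi$ are continuously differentiable. For each $\vartheta\in\Theta$, the linearization of model $\vartheta$ is stabilizable at each of its equilibria in $\mathbb Z$.

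Different models may need incompatible gains, but finitely many gains suffice. Both lemmas below use Assumptions 1–3 and 6.

**Lemma 4.** *There are gains $F_1,\dots,F_Q$ and constants $C\ge1$, $\rho\in(0,1)$, $\gamma,\delta_0>0$ with the following property. For every $\bar z\in\mathbb Z$ and $\vartheta\in\Theta$ with $\|f(\bar z,\vartheta)-\bar x\|\le\delta_0$, there is an index $i=i(\bar z,\vartheta)$ such that solutions of $\xi_{j+1}=f(\xi_j,\bar u+F_i(\xi_j-\bar x),\vartheta)+d_j$ satisfy*
$$\|\xi_k-\bar x\|\le C\rho^k\|\xi_0-\bar x\|+\gamma\Big(\|f(\bar z,\vartheta)-\bar x\|+\max_{j<k}\|d_j\|\Big),\tag{14}$$
*provided that $\|\xi_j-\bar x\|\le\delta_0$ for $j<k$.*

The *recovery controller* at $\bar z$ with tolerance $d$ is a switching law of Fu–Barmish type [18]. It applies $u=\bar u+F_i(x-\bar x)$, starting with $i=1$. If gain $i$ was activated at time $t$, it moves to gain $i+1$ at the first time $k$ with
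$$\|x_k-\bar x\|>C\rho^{k-t}\|x_t-\bar x\|+\gamma d .$$

**Lemma 5.** *There is $G\ge1$ with the following property. Let $\bar z\in\mathbb Z$ and $\|f(\bar z,\theta)-\bar x\|+\bar w\le d\le\delta_0$. If the recovery controller starts at time $0$, then*
$$\|x_k-\bar x\|\le G\big(\rho^k\|x_0-\bar x\|+d\big),\tag{15}$$
*provided that $z_j\in\mathbb Z$ and $\|x_j-\bar x\|\le\delta_0$ for $j<k$.*

### 5.2 Online adaptation

Let $\mu_{\mathbb Z}(z)$ be the distance from $z$ to the complement of $\mathbb Z$.

**Assumption 7 (Margin $\kappa_\star$).** There is a known point $z_{\rm h}=(x_{\rm h},u_{\rm h})$ with $\|x_0-x_{\rm h}\|\le\bar w$. Each model $\vartheta\in\Theta$ has a continuous path of equilibria with $\mu_{\mathbb Z}\ge\kappa_\star\bar w$ that starts within $\bar w$ of $z_{\rm h}$ and ends at $z^\star(\vartheta)$.

Set $\lambda=e\sqrt{p+1}$ and $\delta=\lambda\bar w$. To *visit* an equilibrium $\bar z$ of model $\hat\theta$ means to apply $u=\bar u+F_{i(\bar z,\hat\theta)}(x-\bar x)$ for $M$ steps. A visit is *interrupted* as soon as $\|e_k(\hat\theta)\|\ge\delta$.

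The set $\mathcal V$ consists of $z_{\rm h}$ and all points with a completed visit. The *base* is the point of the last completed visit or recovery, initially $z_{\rm h}$.

**Algorithm 2.** Repeat the following round, going to Step 3 at any interruption.

1. Take a shortest $\delta$-chain from $z_{\rm h}$ to $z^\star(\hat\theta)$ whose intermediate points lie on the path of model $\hat\theta$. Visit these intermediate points in order.
2. Visit $z^\star(\hat\theta)$, apply (7) with the sample of this visit that has the largest residual, and repeat this step.
3. Store the interrupting sample. Take a shortest $\delta$-chain in $\mathcal V$ from the base to $z_{\rm h}$. At each of its points, run the recovery controller for $M$ steps with tolerance $c_1\delta+\delta$. End the round.

**Theorem 3.** *Let Assumptions 1–3 and 6 hold. There are constants $\kappa_\star,M,c_1,\alpha$, independent of $\bar w$, such that under Assumption 7 Algorithm 2 achieves Objectives 1 and 2. Here $C_0=L_h\kappa_\star$, the constant $C_1$ is independent of $\bar w$, and at most $(p+1)\ln(2+2S^2)$ interruptions occur.*

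The regional result of [1] needs $\Theta$ to be small and allows violations of the state constraints. Theorem 3 removes both restrictions for plants that start near a known equilibrium. Only the disturbance must be small relative to the available margin.

## 6 Fundamental limits

The following results apply to every controller, whatever its structure or computing power.

### 6.1 The factor three is sharp

**Theorem 4.** *For every $\kappa\in[1,3)$ and all sufficiently small $\bar w$, there is a system with $n_x=n_u=2$, $\gamma\le2$ and $L_h=1$ that satisfies Assumptions 1–5 for every $M$ and has the following property. For every safe controller and every $\theta\in\Theta$, some disturbance gives $|y_k-y_{\rm d}|>\frac12$ for all $k$.*

### 6.2 Safe learning can be exponentially slow

**Theorem 5.** *Let $\kappa>3$ and $\bar w>0$, let $p\ge2$ and $l\ge1$ be integers, and set $J=\max\{p,\lfloor e^{p/(16\kappa^2)}\rfloor\}$. There is a system with a scalar state that satisfies Assumptions 1–5 and (11), with $T=2$, $\gamma=L_h=1$ and $S=2(2\kappa)^{l+1}$, such that the following hold.*

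*(a) For $\theta=0$ and $w\equiv0$, every safe controller has $|y_k-y_{\rm d}|>\frac12$ during the first $\lfloor n_0/2\rfloor$ steps, where*
$$n_0=l(J-1)\ge\frac{(J-1)\ln S}{3\ln(2\kappa)} .$$

*(b) Some controller achieves $y_k=y_{\rm d}$ for all $k\ge0$ with at most one constraint violation, for all parameters and disturbances.*

Together, Theorems 2, 4 and 5 give the following worst-case picture for stable systems.

| Margin factor | Learning time, in plan lengths |
|---|---|
| $\kappa<3$ | infinite |
| $\kappa>3$ fixed | $e^{\Theta(p)}\ln S$ |
| $4\le\kappa\le\sqrt p$ | between $e^{\Omega(p/\kappa^2)}\ln S/\ln\kappa$ and $e^{O(p\ln\kappa/\kappa^2)}\ln S$ |
| $\kappa\ge4e\sqrt{p+1}$ | between $\Omega(p\ln S/\ln\kappa)$ and $O(p\ln S)$ |

### 6.3 Paths and instability

The path in the definition of admissibility cannot be dropped, however large $\kappa$ is. Take $\mathbb X=[-\kappa\bar w,\kappa\bar w]^2$, $\Theta=[-\kappa\bar w,\kappa\bar w]$, $\mathbb U=[0,1]\times\Theta$, $y=u^1$, $y_{\rm d}=1$, $u_{\rm h}=0$, and
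$$x^1_+=\operatorname{clip}(3u^1-1)\theta-u^2+w^1,\qquad x^2_+=2\kappa\bar w\operatorname{clip}(3u^1)\operatorname{clip}(3-3u^1)+w^2 .$$
The plan with $N=0$ and $u_{\rm s}=(1,\vartheta)$ has margin $\kappa r$ for model $\vartheta$. However, inputs with $u^1\le\frac13$ reveal nothing about $\theta$, and those with $u^1\in[\frac13,\frac23]$ are unsafe. The first input with $u^1\ge\frac23$ is then unsafe for an extreme value of $\theta$.

For unstable systems, no universal factor exists. Consider $x_+=\theta x+u+w$ with $|\theta|\le\beta$ and $x_0=0$. The first disturbance can force $|x_1|\ge\bar w$ without revealing $\theta$, and then $|x_2|\ge(1+\beta)\bar w$ can be forced [19, Prop. 1]. With known $\theta$, one can keep $|x_k|\le\bar w$. So the dependence of $\kappa_\star$ on $\Theta$ in Theorem 3 is unavoidable.

## 7 Discussion

### 7.1 Proposed design & properties

*Parameter drift:* Either algorithm can finish its current motion and be back home within a fixed number $\tau_0$ of steps (Appendix E). Periodic restarts therefore accommodate slow drift across all of $\Theta$.

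**Corollary 2.** *In Theorem 2 or 3, let $\theta_k\in\Theta$ vary with $\|\theta_{k+1}-\theta_k\|\le\omega$. Let $K_0\ge2(\tau_0+M)$ be even, and suppose $\|w_k\|+L_\Phi\omega K_0\le\bar w$. After every $K_0/2$ steps of operation, go home and restart with $\hat\Theta=\Theta$. Then Objective 1 holds, and*
$$\sum_{k<K}\|y_k-y_{\rm d}\|^2\le C_1\sum_{k<K}\|w_k\|^2+C_3\Big(1+\frac K{K_0}\Big),$$
*with $C_3$ independent of $\omega$ and $K_0$.*

For $K_0$ proportional to $1/\omega$, the last term is of order $1+\omega K$. It involves the bound on the drift, whereas [1] obtains the realized path length.

*Measurement noise:* Suppose only $\hat x_k=x_k+v_k$ is measured, with $\|v_k\|\le\bar v$. Shrink $\mathbb X$ by $\bar v$. While $\hat x_k$ stays in the smaller set, we have $x_k\in\mathbb X$, and $\hat x$ obeys (1) with a disturbance of norm at most $\|w_k\|+L\|v_k\|+\|v_{k+1}\|$. The results then apply to $\hat x$.

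*Nonlinear parametrizations:* In Corollary 1, linearity is used only to bound $n$. For any compact family of models, the models that made two different stored samples informative differ by at least $(\lambda-1)\bar w$ at the earlier sample. Hence $n$ is at most a packing number of the family, and every $\kappa>3$ still suffices.

*Limitations:* The theorems bound plant time, not computation. Problem (10) and the certification step are nonconvex in general. For nonlinear systems, Assumption 4 is stronger than the constant-input stability assumed in [1]. The constant $\kappa_\star$ obtained from our proof can be very large. The lower bounds are worst-case statements over a class of systems. We leave open the case $\kappa=3$ and the factor $\ln\kappa$ in the exponent.

### 7.2 Special case: Linear systems

Let $f=A_\vartheta x+B_\vartheta u+g_\vartheta$ be affine in $\vartheta$, and let $\mathbb X$ and $\mathbb U$ be convex. If every $A_\vartheta$ is Schur, Assumption 4 holds with $\gamma=\sup_\vartheta\sum_{j\ge0}\|A_\vartheta^j\|$.

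The margin is concave along line segments of equilibria. By Proposition 1, Assumption 5(a) therefore holds for large $N$ whenever the home and target equilibria of each model have margin greater than $\kappa r$. Assumption 6 reduces to stabilizability of each pair $(A_\vartheta,B_\vartheta)$, and the paths in Assumption 7 can be line segments.

## 8 Conclusion

Hard constraints are compatible with arbitrarily large parametric uncertainty, and with tracking errors that are linear in the disturbance energy. For stable systems, the threshold is three times the tightening used with known parameters. Above it, margin can be traded against learning time, which falls from exponential to linear in $p$ as the factor grows to order $\sqrt p$. For unstable systems, the factor is finite but depends on the uncertainty.

## A Proofs of Section 3

*Proof of Theorem 1.* If $\Delta=0$, no sample is informative, so let $\Delta>0$.

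**Part I: Lifting.** Let $k_1,\dots,k_I$ be the first $I$ stored samples, in order of storage. Let $\vartheta_t$ be a model that made $k_t$ informative, and let $v_t$ be the unit vector in the direction of $e_{k_t}(\vartheta_t)$. Define vectors in $\mathbb R^{p+1}$ by
$$a_t=\frac1{\bar w}\big(v_t^\top w_{k_t},\,-\Delta\,\Phi(z_{k_t})^\top v_t\big),\qquad b_t=\Big(1,\frac{\vartheta_t-\theta}{\Delta}\Big).$$
By (4), $a_s^\top b_t=v_s^\top e_{k_s}(\vartheta_t)/\bar w$. The model $\vartheta_t$ satisfies all constraints stored before it. Hence
$$|a_s^\top b_t|\le1\ \ (s<t),\qquad a_t^\top b_t\ge\lambda,\qquad\|a_t\|^2\le1+S^2,\qquad\|b_t\|^2\le2 .$$
The tensor powers $A_t=a_t^{\otimes q}$ and $B_t=b_t^{\otimes q}$ lie in the space of symmetric tensors, which has dimension $D\ge2$. They satisfy $A_s^\top B_t=(a_s^\top b_t)^q$.

**Part II: Volume growth.** On this space, define
$$V_0=2^{-q}\,\mathrm{Id},\qquad V_t=\Big(1-\frac1D\Big)V_{t-1}+\frac1DA_tA_t^\top .$$
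Induction on $s$ gives $B_t^\top V_sB_t\le1$ for all $s<t$. By Cauchy–Schwarz,
$$A_t^\top V_{t-1}^{-1}A_t\ge(A_t^\top B_t)^2\ge\lambda^{2q}.$$
The matrix determinant lemma now yields
$$\frac{\det V_t}{\det V_{t-1}}=\Big(1-\frac1D\Big)^{D-1}\Big(1-\frac1D+\frac{A_t^\top V_{t-1}^{-1}A_t}{D}\Big)\ge\frac{\lambda^{2q}}{eD}\ge e .$$
The matrix $V_I$ is a convex combination of matrices bounded by $(1+S^2)^q\,\mathrm{Id}$. Therefore $e^I\le\det V_I/\det V_0\le(2+2S^2)^{qD}$, which proves (6).

**Part III: Choice of $q$.** Since $D$ is polynomial in $q$, a valid $q$ exists for every $\lambda>1$. For $q=1$ we have $D=p+1$.

If $\lambda^2\ge2e^3$, take $q=\lceil2e^3p/\lambda^2\rceil$. Then $D\le(e+ep/q)^q\le(\lambda^2/e^2)^q\le\lambda^{2q}/e^2$.

If $\lambda\ge5/4$ and $\lambda^2<2e^3$, take $q=13p$. Then $D\le(14e)^p$, and $(5/4)^{26}>14e^3$ gives $\lambda^{2q}\ge e^2D$.

In both cases $q\le1+523p/\lambda^2$ and $qD\le(2\lambda)^{2q}$. ∎

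*Proof of Lemma 1.* Projection onto $\hat\Theta$ is nonexpansive and fixes both $\hat\theta$ and $\theta$. This gives the bound on the step. Write $e=e_k(\hat\theta)$ and $\Phi=\Phi(z_k)$, so that $\Phi(\hat\theta-\theta)=w_k-e$. One update increases $\|\hat\theta-\theta\|^2$ by at most
$$2\alpha e^\top(w_k-e)+\alpha^2L_\Phi^2\|e\|^2\le\alpha\|w_k\|^2-\frac\alpha2\|e\|^2 .$$
The projection in (5) does not increase $\|\hat\theta-\theta\|$. Summing proves the claim. ∎

## B Proofs of Section 4

*Equilibria.* By (8), an iterate of $f(\cdot,u,\vartheta)$ is a contraction, so this map has a unique fixed point $s(u,\vartheta)$. Apply (8) for the pair $(u',\vartheta')$ to the constant sequences $\xi\equiv s:=s(u,\vartheta)$ and $\zeta\equiv s(u',\vartheta')$, and let $k\to\infty$. This gives
$$\|s(u,\vartheta)-s(u',\vartheta')\|\le\gamma\|f(s,u,\vartheta)-f(s,u',\vartheta')\|,\tag{B.1}$$
which proves continuity. Uniqueness also gives $x^\star(\vartheta)=s(u^\star(\vartheta),\vartheta)$.

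*Proof of Proposition 1.* For $t\in[0,1]$, let $a(t)$ have $a^{\rm in}_j=\pi(\min\{t,j/N\})$ for $0\le j<N$, let $u_{\rm s}=\pi(t)$, and let $a^{\rm out}$ be $a^{\rm in}$ reversed. Then $a(0)$ is the home plan.

The inputs $u_j$ of $a(t)$ start at $u_{\rm h}$ and change by at most $\Lambda/N$ per step; put $u_T=u_{\rm h}$. By (B.1), the sequence $\xi_j=s(u_j,\vartheta)$ solves the disturbed dynamics with $\|d_j\|=\|\xi_{j+1}-\xi_j\|\le\gamma L\Lambda/N$. Since $\xi_0=\zeta_0$, (8) gives $\|\zeta_j-\xi_j\|\le\varepsilon$. Hence $m(a(t),\vartheta)\ge\kappa r$. ∎

*Proof of Lemma 2.* The measured states solve model $\vartheta$ with inputs $\bar u_j$ and disturbances of norm at most $\|e_{k+j}(\vartheta)\|+L\nu$. Also $\|x_k-\zeta_0\|\le\operatorname{diam}\mathbb X$. So (8) and (11) give (12).

For a certified plan, use its response under $\vartheta=\theta\in\hat\Theta$. Then $\|x_{k+M}-\zeta_M\|\le r+\eta\le\mu(\zeta_M)$. As $\mathbb X$ is closed, $x_{k+M}\in\mathbb X$. ∎

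*Proof of Lemma 3.* Along the path to $a$, the function $\min_{\vartheta\in\hat\Theta}m(\cdot,\vartheta)$ is continuous. It is at least $r+\eta$ at the start and smaller at the end, so $b$ exists. The plan $b$ is certified, and Lemma 2 with induction on time keeps the state in $\mathbb X$.

Choose $\vartheta'\in\hat\Theta$ and $j$ with $\mu(\zeta_j(b,\vartheta'))=r+\eta$. Since $\mu(\zeta_j(b,\hat\theta))\ge\kappa r$ and $\mu$ is $1$-Lipschitz,
$$\|\zeta_j(b,\hat\theta)-\zeta_j(b,\vartheta')\|\ge(\kappa-1)r-\eta .$$
Let $E$ be the largest residual norm of $\hat\theta$ or $\vartheta'$ on the $M$ samples preceding step $j$ of the execution. The responses of both models lie in $\mathbb X$. Applying (12) to each bounds the left side by $2\eta+2\gamma E$. Therefore
$$\gamma E\ge\frac{(\kappa-1)r-3\eta}{2}=\frac{\kappa+1}4\,r=\gamma\lambda\bar w .\qquad∎$$

The next lemma yields (3) for both algorithms. A *tracking block* consists of $M$ consecutive steps with a fixed estimate $\hat\theta$. It is followed by the update (7) at its sample with the largest residual norm, which we denote by $\epsilon$. If it starts at time $k$, it must satisfy
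$$\|x_{k+j}-x^\star(\hat\theta)\|\le C\rho^j\|x_k-x^\star(\hat\theta)\|+\gamma\epsilon\qquad(0\le j\le M),$$
and $\|u-u^\star(\hat\theta)\|\le\bar F\|x-x^\star(\hat\theta)\|$ at each of its steps, for a fixed $\bar F\ge0$.

**Lemma 6.** *Let $z_k\in\mathbb Z$ for all $k$, $C\rho^M\le\frac12$ and $\alpha L_\Phi^2\le\frac12$. Suppose all but $\tau$ steps belong to tracking blocks. Suppose these form at most $n+1$ runs of consecutive blocks, within which $\hat\theta$ changes only by the block updates. Then (3) holds with*
$$C_1=2c_0,\qquad C_2=(\tau+M)\big(\operatorname{diam}h(\mathbb Z)\big)^2+c_0\Big((n+1)(\operatorname{diam}\mathbb X)^2+\frac{2\Delta^2}\alpha\Big),$$
*where $c_0=2ML_h^2(1+\bar F)^2(2C^2+4C^2g^2+\gamma^2)$ and $g=\gamma+L_\star/(2L_\Phi)$.*

*Proof.* Within one run, let $d_i$ be the distance from the state to $x^\star(\hat\theta)$ at the start of block $i$. By Lemma 1 and Assumption 3, $d_{i+1}\le d_i/2+g\epsilon_i$. Thus $d_{i+1}^2\le d_i^2/2+2g^2\epsilon_i^2$, and
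$$\sum_id_i^2\le2d_1^2+4g^2\sum_i\epsilon_i^2 .$$
Block $i$ contributes at most $2ML_h^2(1+\bar F)^2(C^2d_i^2+\gamma^2\epsilon_i^2)$ to (3). So the run contributes at most $c_0(d_1^2+\sum_i\epsilon_i^2)$, where $d_1\le\operatorname{diam}\mathbb X$.

Sum over the blocks completed by time $K$, and bound $\sum\epsilon_i^2$ by Lemma 1. At most $\tau+M$ steps remain, and each contributes at most $(\operatorname{diam}h(\mathbb Z))^2$. ∎

*Proof of Theorem 2.* By Assumption 5(a), problem (10) is always feasible and the home plan is always certified.

**Part I: Safety.** We use induction on time, starting from Assumption 5(b). By Lemma 2, it suffices that the last $M$ inputs are always within $\nu$ of $M$ consecutive inputs of a plan that has been certified.

Each round and each experiment follows $M$ steps of $u_{\rm h}$. So the inputs match exactly during $a^{\rm in}$, during the first block of Step 2, and during experiments. Each return follows $M$ steps of the steady input of the plan being used, so it also matches exactly.

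In a later block of Step 2, the last $M$ inputs take only the previous and the current steady value. By Lemma 1 and (11), these differ by at most $L_\star\alpha L_\Phi\lambda\bar w\le\nu$. The inputs are therefore within $\nu$ of the constant segment of the current certified plan. This proves Objective 1.

**Part II: Counting.** Every finished round stores an informative sample, by Step 2 or Lemma 3. By Theorem 1, at most $n$ rounds finish.

A block of Step 2 that ends with an update is a tracking block with $\bar F=0$, by (8). Call a step *exceptional* if it lies outside the tracking blocks, or in the first tracking block of its round. A finished round has at most $2T$ exceptional steps. The initialization and the last round together have at most $N+2M$. The total is at most $2T(n+1)$, and Lemma 6 gives (3).

**Part III: Pointwise error.** At a step that is not exceptional, the last $M$ inputs are within $\nu$ of $u^\star(\hat\theta)$. On those samples, the residual of the current estimate is at most $(1+\alpha L_\Phi^2)\lambda\bar w\le\frac32\lambda\bar w$. Lemma 2 with $\zeta\equiv x^\star(\hat\theta)$ gives
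$$\|x_k-x^\star(\hat\theta)\|\le\eta+\tfrac32\lambda r=\tfrac{13\kappa-3}{24}\,r\le\kappa r .$$
Since $u_k=u^\star(\hat\theta)$, this proves (2). Finally, (13) follows from Theorem 1, because $\kappa/4\le\lambda\le\kappa/2$. ∎

*Proof of Corollary 1.* For a plan that is $\kappa$-admissible for $\vartheta$, put $s=s(u_{\rm s},\vartheta)$. By (8),
$$\|\zeta_{N+M}-s\|\le C\rho^M\big(\operatorname{diam}\mathbb X+\|\zeta_{N+M}-s\|\big).$$
So $\|\zeta_{N+M}-s\|\le\eta<\kappa r$ and $s\in\mathbb X$. The proof of Theorem 2 now gives safety, and $\|x_k-s(u_{\rm s},\hat\theta)\|\le\kappa r$ outside the exceptional steps. Since $\theta\in\hat\Theta$, the selected value is at most $\ell_\kappa(\theta)+\varepsilon$. ∎

## C Proofs of Section 5

*Proof of Lemma 4.* The set $\mathcal E=\{(\bar z,\vartheta)\in\mathbb Z\times\Theta:f(\bar z,\vartheta)=\bar x\}$ is compact. At each of its points, choose a stabilizing gain and a norm in which the closed-loop Jacobian is a strict contraction. By continuity, the Jacobian is a uniform strict contraction in this norm for all nearby $(\bar z,\vartheta)$ and all $\xi$ in a fixed ball around $\bar x$.

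Finitely many of these open neighbourhoods cover $\mathcal E$. On the rest of $\mathbb Z\times\Theta$, the function $\|f(\bar z,\vartheta)-\bar x\|$ is bounded away from zero. Choose $\delta_0$ below this bound and below the radii of the balls.

In the norm $|\cdot|$ of the relevant neighbourhood, the mean value inequality gives
$$|\xi_{j+1}-\bar x|\le\rho|\xi_j-\bar x|+|f(\bar z,\vartheta)-\bar x+d_j|$$
with a common $\rho<1$. Iteration and equivalence of the finitely many norms give (14). ∎

From now on, let $\bar F=\max_i\|F_i\|$ and $L'=L(1+\bar F)$.

*Proof of Lemma 5.* By (14), the gain with index $i(\bar z,\theta)$ is never abandoned. So at most $Q$ gains are used. Under any gain, $\|x_{k+1}-\bar x\|\le L'\|x_k-\bar x\|+d$.

Suppose a gain is activated at time $t$. Up to and including the next switching time, the switching test and this one-step bound give
$$\|x_k-\bar x\|\le A\big(\rho^{k-t}\|x_t-\bar x\|+d\big),\qquad A=\max\{C,\gamma,L'C/\rho,L'\gamma+1\}.$$
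Composing at most $Q$ such bounds gives (15) with $G=QA^Q$. ∎

*Proof of Theorem 3.* Define, in this order,
$$\begin{aligned}c_1&=2+2L'(1+\gamma),&c_2&=1+\gamma+G(c_1+1),\\c_3&=C(c_2+1)+\gamma,&c_4&=c_3+L'c_3+L+c_1+1,\\c_5&=G(c_4+c_1+1),&\kappa_\star&=\lambda\max\{1+(1+\bar F)c_5,\ c_5\operatorname{diam}(\mathbb Z)/\delta_0\}.\end{aligned}$$
Choose $M$ with $C\rho^{M-1}(c_2+1)\le1$ and $G\rho^Mc_4\le1$. Let $\alpha=\min\{1/(2L_\Phi^2),1/(L_\star L_\Phi)\}$.

Assumption 7 implies $\kappa_\star\bar w\le\operatorname{diam}\mathbb Z$. Hence
$$c_5\delta\le\delta_0,\qquad(1+\bar F)c_5\delta\le\kappa_\star\bar w-\delta.\tag{C.1}$$
Every point $\bar z$ used by the algorithm has $\mu_{\mathbb Z}(\bar z)\ge\kappa_\star\bar w-\delta$. By (C.1), the bound $\|x_k-\bar x\|\le c_5\delta$ at the active point implies both $z_k\in\mathbb Z$ and the locality conditions of Lemmas 4–5.

**Part I: Safety.** We prove this bound by induction on time, together with two invariants:

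(i) Every $\bar z\in\mathcal V$ satisfies $\|f(\bar z,\theta)-\bar x\|\le c_1\delta$.

(ii) Initially, and after each completed visit or recovery, the state is within $c_2\delta$ of the state component of the base.

Both hold initially, because $z_{\rm h}$ is within $\bar w$ of an equilibrium of the true model and $c_1\ge L+1$.

*Visits.* The visited point $\bar z$ is within $\delta$ of the base. In Step 2, this follows from Lemma 1 and $L_\star\alpha L_\Phi\le1$. Apply (14) to model $\hat\theta$, with its residuals as disturbances. Before any interruption, the error after $j$ steps is at most
$$C\rho^j(c_2+1)\delta+\gamma\delta\le c_3\delta .$$
If the visit is completed, the errors after $M-1$ and $M$ steps are at most $(1+\gamma)\delta$. This gives (ii). With $z_k$ the last sample of the visit,
$$\|f(\bar z,\theta)-\bar x\|\le\|e_k(\hat\theta)-w_k\|+2L\|z_k-\bar z\|\le c_1\delta,$$
which gives (i).

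*Interruptions.* The interrupting sample $z_k$ is within $(1+\bar F)c_3\delta+\delta$ of the base. By (i), the next state is within $(L'c_3+L+c_1+1)\delta\le c_4\delta$ of the state component of the base.

*Recoveries.* A $\delta$-chain in $\mathcal V$ back to $z_{\rm h}$ exists, since each point entered $\mathcal V$ within $\delta$ of an earlier one. Each recovery starts with error at most $c_4\delta$, by the previous paragraph or by (ii). By (i), Lemma 5 applies with $d=(c_1+1)\delta$. The error stays below $c_5\delta$ and ends below $\delta+G(c_1+1)\delta\le c_2\delta$. This closes the induction and proves Objective 1.

**Part II: Tracking.** Each interruption stores an informative sample. By Theorem 1 with $q=1$, there are at most $n=(p+1)\ln(2+2S^2)$ of them.

Let $P$ be the largest number of points of $\mathbb Z$ with pairwise distances greater than $\delta$. In a shortest $\delta$-chain, the odd-numbered points have this property. So each chain has at most $2P$ points.

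Completed visits in Step 2 are tracking blocks, by (14). At most $\tau=(4P+1)M(n+1)$ steps lie outside them. Inside them,
$$\|y_k-y_{\rm d}\|\le L_h(1+\bar F)c_5\delta\le L_h\kappa_\star\bar w .$$
This is (2), and Lemma 6 gives (3). ∎

## D Proofs of Section 6

*Proof of Theorem 4.* Fix $\beta$ with $\max\{\kappa,2\}<\beta<3$, and an integer $p\ge2$ with $\beta-2/p>\kappa$. Let $\bar w<1/4$ be small enough that $\beta-2/p\ge\kappa(1+4\bar w)$.

Let $\Theta$ be the unit simplex in $\mathbb R^p$, $\mathbb U=[0,1]\times[1,p]$ and $\mathbb X=[-1,\beta\bar w]\times[-1,2]$. The system is
$$x^1_+=2\bar w\,\psi(x^2,u^1)\sum_{i=1}^p\chi_i(u^2)\theta_i+w^1,\qquad x^2_+=u^1+w^2,$$
where
$$\psi(x^2,u^1)=\operatorname{clip}(2u^1)\operatorname{clip}(2-2x^2),\qquad\chi_i(t)=\operatorname{clip}(2-2|t-i|).$$
Let $y=u^1$, $y_{\rm d}=1$, $x_0=0$ and $u_{\rm h}=(0,1)$. The input $u^2$ selects one of $p$ gates, and $u^1$ must pass through a gate to reach the target.

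**Part I: The assumptions hold.** Assumptions 1–3 hold with $x^\star=(0,1)$ and $u^\star=(1,1)$. The right side for $x^1$ is $4\bar w$-Lipschitz in $x^2$ and does not depend on $x^1$. Hence (8) holds with $C=1$, $\rho=4\bar w$ and $\gamma=1+4\bar w$. Assumption 5(b) is clear.

Given $\vartheta$, pick $i$ with $\vartheta_i\le1/p$, and take $N=1$ and $a^{\rm out}=u_{\rm h}$. Deform the home plan in three stages:

1. Move the $u^2$ entries of $a^{\rm in}$ and $u_{\rm s}$ from $1$ to $i$.
2. Raise their $u^1$ entries together from $0$ to $1$.
3. Move the $u^2$ entry of $u_{\rm s}$ back to $1$.

At every step of every plan on this path, either $\psi=0$ or $u^2=i$. So the undisturbed states satisfy $0\le x^1\le2\bar w/p$ and $0\le x^2\le1$. Their margin is at least $(\beta-2/p)\bar w\ge\kappa r$, which proves Assumption 5(a).

**Part II: No safe controller passes a gate.** For any $\theta$, choose
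$$w^2=0,\qquad w^1=\bar w-2\bar w\,\psi\sum_i\chi_i\theta_i\in[-\bar w,\bar w].$$
Then $x^1_k=\bar w$ for $k\ge1$. The measured states, and hence the inputs, are the same for all $\theta$.

Suppose $k$ is the first time with $u^1_k\ge\frac12$. Then $x^2_k<\frac12$, so $\psi=1$. Also $\chi_i(u^2_k)=1$ for an integer $i$ nearest to $u^2_k$. Take $\theta$ to be the $i$-th vertex of $\Theta$, and change the disturbance at time $k$ to $(\bar w,0)$. Then $x^1_{k+1}=3\bar w>\beta\bar w$, contradicting safety. So $y_k<\frac12$ for all $k$. ∎

*Proof of Theorem 5.*

**Part I: Construction.** There are $J$ unit vectors in $\mathbb R^p$ whose pairwise inner products have modulus at most $1/(2\kappa)$. For $J=p$, take an orthonormal basis. Otherwise, take independent uniform vectors in $\{\pm p^{-1/2}\}^p$. By Hoeffding's inequality, some pair fails with probability at most $J(J-1)e^{-p/(8\kappa^2)}<1$.

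Repeat these vectors periodically to obtain $v_1,v_2,\dots$, and set $\sigma_i=(2\kappa)^{i/(J-1)}$. Let $\varphi:[0,1]\to\mathbb R^p$ interpolate linearly between $\varphi(0)=0$ and $\varphi(i/n_0)=\sigma_iv_i$ for $1\le i\le n_0$. Consider
$$x_+=\varphi(u^1)^\top\theta-u^2+w,\qquad y=u^1,\qquad y_{\rm d}=1,\qquad x_0=0 .$$
Let $\Theta$ be the ball of radius $2\kappa\bar w$ about the origin. Then $L_\Phi=(2\kappa)^l$ and $S=2(2\kappa)^{l+1}$. In particular $\ln S\le3l\ln(2\kappa)$. Let
$$\mathbb X=[-\kappa\bar w,\kappa\bar w],\qquad\mathbb U=[0,1]\times[-(S+1)\bar w,(S+1)\bar w].$$

Inequality (8) holds with $C=\gamma=1$ and any $\rho\in(0,1)$, so $M=1$ is allowed in (11). Take $N=0$, $u_{\rm h}=0$, $x^\star=0$ and $u^\star(\vartheta)=(1,\varphi(1)^\top\vartheta)$. Along the path $u_{\rm s}=(t,\varphi(t)^\top\vartheta)$, the undisturbed state of model $\vartheta$ is zero. So Assumptions 1–5 hold.

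**Part II: Proof of (a).** For $\theta=0$ and $w\equiv0$, we show by induction that a safe controller has $n_0u^1_k<k+1$.

Suppose this first fails at time $k$. Write $n_0u^1_k=i+t$ with an integer $i\ge k+1$ and $t\in[0,1)$. Then
$$\varphi(u^1_k)=(1-t)\sigma_iv_i+t\sigma_{i+1}v_{i+1}.$$
All earlier regressors are convex combinations of $0$ and the vectors $\sigma_jv_j$ with $j\le i-1$.

Let $i'\in\{i,i+1\}$ index the larger of the two coefficients above, which is at least $\sigma_i/2$. Put $\vartheta=2\kappa\bar w\,v_{i'}/\sigma_i\in\Theta$. Then
$$\varphi(u^1_k)^\top\vartheta\ge\kappa\bar w\Big(1-\frac1{2\kappa}\Big)=\Big(\kappa-\frac12\Big)\bar w .$$

Now let $1\le j\le i-1$. If $j\not\equiv i'\pmod J$, then $|v_j^\top v_{i'}|\le1/(2\kappa)$ and $\sigma_j\le\sigma_i$. Otherwise $j\le i-(J-1)$, so $\sigma_j\le\sigma_i/(2\kappa)$. In both cases $|\sigma_jv_j^\top\vartheta|\le\bar w$.

Both $\vartheta$ and $-\vartheta$ therefore reproduce all past measurements with admissible disturbances. For one of them and a suitable $w_k=\pm\bar w$, we get $|x_{k+1}|\ge(\kappa+\frac12)\bar w$, whatever $u^2_k$ is. This contradicts safety. Hence $y_k<(k+1)/n_0$ for all $k$, which gives (a).

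**Part III: Proof of (b).** Use $u^1\equiv1$, $u^2_0=0$ and $u^2_{k+1}=u^2_k+x_{k+1}$. Then $u^2_{k+1}=\varphi(1)^\top\theta+w_k$, which respects $\mathbb U$. Moreover $x_{k+2}=w_{k+1}-w_k\in\mathbb X$. Only $x_1$ can violate a constraint. ∎

## E Proof of Section 7

*Proof of Corollary 2.* Algorithm 1 can complete its current plan and be home within $\tau_0=T$ steps. Algorithm 2 can finish its current visit and retrace a chain in $\mathcal V$ within $\tau_0=(2P+1)M$ steps. At a restart of Algorithm 2, we also reset $\mathcal V=\{z_{\rm h}\}$.

After the return, the starting conditions used in the proofs hold again. For Algorithm 1, these are $M$ safe steps of $u_{\rm h}$. For Algorithm 2, they are invariants (i) and (ii).

The period between two restarts lasts at least $K_0/2$ steps. Together with the preceding $M$ steps, it spans at most $K_0$ steps. For any time $l$ in this span, the data obey (1) with the constant parameter $\theta_l$ and the disturbance $w_k+\Phi(z_k)(\theta_k-\theta_l)$. While $z_k\in\mathbb Z$, this disturbance has norm at most $\bar w$. So the safety and counting arguments apply unchanged, and $\hat\Theta$ contains every such $\theta_l$.

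In the proof of Lemma 1, compare the update at sample $l$ with $\theta_l$, for which $e_l(\theta_l)=w_l$. The changes of comparison point add at most $2\Delta\omega K_0\le2\Delta\bar w/L_\Phi$ to the telescoping sum. By Lemma 6, each period therefore contributes at most $C_1\sum\|w_k\|^2$ plus a constant independent of $\omega$ and $K_0$. At most $1+2K/K_0$ periods start before time $K$. ∎
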